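# Fictitious Play in Cournot Oligopolies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether fictitious play converges in Cournot oligopolies. We show that it can fail under the standard assumptions. We construct a market with six firms, smooth concave demand, constant marginal costs, capacity constraints, and a unique Nash equilibrium, in which the average outputs of four firms swing forever between less than 1% and more than 99% of capacity. This happens for an open set of costs and initial outputs. We also prove convergence for any number of firms under exponential demand, and for three firms with positive minimum outputs under unit-elastic demand, that is, in three-agent Tullock contests.

## 1 Introduction

In a Cournot oligopoly, firms choose how much of a common good to produce, and the price falls with total supply [2]. It is the basic model of competition among a few sellers. Wholesale electricity is a familiar example: a few large generators and several small ones, each with limited capacity, sell at one price. Under the standard assumptions of concave decreasing demand and convex costs, the market has a unique Nash equilibrium.

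We study whether firms learn this equilibrium by fictitious play [1], the classical model of learning in games. Each firm treats the past outputs of each rival as a sample from a fixed distribution, regards its rivals as independent, and maximizes its expected profit.

Convergence is known for two firms and for linear demand. It is also known for any number of firms if each one responds to its rivals' *average* output instead of the distribution. With nonlinear demand, however, expected profit depends on more than the average. As far as we know, it has remained open whether fictitious play itself always converges under the standard assumptions. We show that it does not.

### 1.1 Our Results

Our main result (Theorem 2) is a six-firm market in which fictitious play cycles. The inverse demand is real-analytic, strictly decreasing and strictly concave, and marginal costs are constant up to capacity. The result concerns the usual discrete-time process, started from a single round of arbitrary outputs in an open set. It needs no prior beliefs and no tie-breaking rule, and it survives small changes in the costs. The market is very asymmetric, and we do not optimize its parameters.

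We complement this with two convergence results. Fictitious play converges for any number of firms if the inverse demand is $p-\lambda e^{\kappa Q}$ (Theorem 8). It also converges for three firms if the inverse demand is $1/Q$ and outputs are bounded away from zero (Theorem 9). Both results allow different convex costs for different firms.

**Intuition for the proof of non-convergence.** Our demand curve is a straight line with a slight bend. There are two large firms and four small ones. The bend hardly affects a small firm, which therefore responds to the mean of its rivals' outputs. For a large firm, the bend is multiplied by its own output and dominates its marginal profit. Such a firm responds to the midpoint between the highest and lowest outputs that it remembers for each rival.

A new record registers almost at once, while an old record fades at a fixed rate in logarithmic time. The records of the four small firms together therefore fade four times as fast as the record of the one large rival. Suppose that the large firms start to cut output and the small firms expand. Each large firm soon forgets that the small firms used to produce little, but still remembers that its large rival used to produce a lot. So it keeps cutting, well past the equilibrium, and the small firms reach capacity. Once the old record has faded enough, the same thing happens in reverse.

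### 1.2 Related Work

Fictitious play converges in finite two-player zero-sum games [16] and in finite potential games [15]. Shapley [17] and Jordan [11] gave finite games in which it cycles. A Cournot duopoly satisfying the standard assumptions is dominance solvable, so convergence follows from Milgrom and Roberts [13]. Linear demand gives an exact potential game [14].

The closest work on nonlinear demand concerns firms that respond to a single output profile. Thorlund-Petersen [18], following Deschamps [3], proved convergence when firms respond to average past outputs and best responses are monotone. Such markets also have a potential that increases along sequential best responses [5, 10, 12]. Recently, Ghosh [8, Theorem 5.2] proved that continuous best-response dynamics converge, for all adjustment speeds, in aggregative games whose best responses have slopes in $[-1,1/(n-2)]$. Best responses in our market have slopes in $(-1,0]$, so all these results apply to it. The cycle arises because the firms use the whole empirical distributions.

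A Cournot market with inverse demand $1/Q$ is a Tullock contest. Ewerhart and Valkanova [7] proved convergence of fictitious play in networks of two-player conflicts with finite action sets. Elkind, Ghosh and Goldberg [6] proved convergence in Tullock contests when agents respond to averages. They note that no result is known for fictitious play itself with three or more agents. Our proof of Theorem 9 uses their total-regret potential, which goes back to the study of zero-sum games [9], and applies it to mixed beliefs. Theorem 8 combines the argument of Monderer and Shapley [15] with the known idea of rescaling marginal profits to obtain a best-response potential [4, 19].

## 2 Preliminaries

### 2.1 Cournot Oligopoly

There are $n$ firms. Firm $i$ chooses an output $q_i$ from a compact interval $I_i\subset[0,\infty)$ and earns
$$\pi_i(q)=q_iP(Q)-c_i(q_i),\qquad Q=\sum_j q_j .$$
The inverse demand $P$ is smooth, and each cost $c_i$ is convex and continuously differentiable. If the rivals' total output is a random variable $Y$, the expected marginal profit of firm $i$ at output $z$ is
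$$M_i(z)=\mathbb E\big[P(z+Y)+zP'(z+Y)\big]-c_i'(z).$$
In every market we consider, $M_i$ is strictly decreasing. Hence best responses are unique and depend continuously on beliefs, and all Nash equilibria are pure.

### 2.2 Fictitious Play

The first-round profile $q(1)$ is arbitrary. Let $\sigma_i^t$ be the empirical distribution of $q_i(1),\dots,q_i(t)$. In round $t+1$, firm $i$ plays its best response to the product distribution $\sigma^t_{-i}=\bigotimes_{j\ne i}\sigma_j^t$. Thus
$$\sigma_i^{t+1}=\sigma_i^t+\frac{\delta_{q_i(t+1)}-\sigma_i^t}{t+1},\tag{1}$$
where $\delta_z$ is the point mass at $z$.

**Definition 2.1 (Convergence).** Fictitious play *converges* if every weak limit point of $\sigma^t=(\sigma_1^t,\dots,\sigma_n^t)$ is a Nash equilibrium.

### 2.3 Potential Functions

Our two convergence results use the following standard criterion. All omitted proofs are in the appendix.

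**Lemma 1.** *Let $\Lambda$ be a bounded function of mixed profiles. Let $D\ge0$ be a continuous function of mixed profiles that vanishes only at equilibria. If*
$$\Lambda(\sigma^{t+1})\le\Lambda(\sigma^t)-\frac{D(\sigma^t)}{t+1}+O(t^{-2}),$$
*then fictitious play converges.*

## 3 Concave Demand

**Theorem 2.** *There are six capacities and a real-analytic inverse demand, positive, strictly decreasing and strictly concave on the feasible range, with the following property. For a nonempty open set of constant marginal costs and first-round outputs, the market has a unique equilibrium, but fictitious play does not converge. The average output of each of firms $3,\dots,6$ is above 99% of its capacity in infinitely many rounds, and below 1% in infinitely many rounds.*

Adding firms that start at zero and have marginal cost above $P(0)$ gives non-convergence for every $n\ge6$.

*Proof of Theorem 2.* Let $s$ be a sufficiently large number, and let $\lambda=e^{-25s}$ and $a=e^{26s}$. Define
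$$P(Q)=4a-S-\int_0^S T(u)\,du,\qquad S=Q-2a-4,\qquad T(u)=\tfrac12\tanh\big(\lambda\sinh(su)\big).$$
Then $P'=-1-T(S)\in(-\frac32,-\frac12)$ and $P''<0$. There are two groups of firms. From here to the end of this proof, $c_i$ denotes the constant marginal cost.

| Firms | Action set | Marginal cost | First-round output |
|---|---|---|---|
| $1,2$ (large) | $[0,2a]$ | $\lvert c_i-3a\rvert<\frac1{4s}$ | in $(a+7-\frac1s,\ a+7)$ |
| $3,\dots,6$ (small) | $[0,2]$ | $\lvert c_i-(4a-1)\rvert<\frac1{4s}$ | in $(0,\frac1s)$ |

The price is at least $a-6>0$ on the feasible range. In an equilibrium with total output $Q$, firm $i$ produces the projection of $(P(Q)-c_i)/|P'(Q)|$ onto $I_i$. This projection is nonincreasing in $Q$, so the equilibrium is unique. When the costs are exactly $3a$ and $4a-1$, the equilibrium is $(a,a,1,1,1,1)$.

Throughout the proof, $O(\cdot)$ and $\Omega(\cdot)$ hide absolute constants. We write $o(1)$ for a quantity that tends to $0$ as $s\to\infty$, uniformly over all rounds and all choices in the table.

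The analysis has three parts. We first reduce the dynamics to two recurrences, then control the early rounds, and finally show that each swing triggers the opposite one.

**Analysis Part 1 (Best Responses).** Firms in the same group stay close to each other.

**Lemma 3.** *If $i$ and $j$ are in the same group, then $|q_i(t)-q_j(t)|\le1/s$ for all $t$.*

It therefore suffices to follow one firm from each group. Let
$$x_t=q_1(t)-a,\qquad w_t=1-q_3(t)\in[-1,1].$$
Define the soft maximum, soft minimum and midpoint of the history of $x$:
$$U_t=\frac1s\ln\Big(\frac1t\sum_{r\le t}e^{sx_r}\Big),\qquad L_t=-\frac1s\ln\Big(\frac1t\sum_{r\le t}e^{-sx_r}\Big),\qquad C_t=\frac{U_t+L_t}2 .$$
Define $\hat U_t,\hat L_t,\hat C_t$ in the same way from $w$. By Jensen's inequality,
$$-1\le\hat L_t\le\frac1t\sum_{r\le t}w_r\le\hat U_t\le1 .$$
Similarly, $L_t\le U_t$, and both lie in the range of $x_1,\dots,x_t$. Finally, let
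$$v_t=\frac1t\sum_{r\le t}\Big(x_r-\frac32w_r\Big),\qquad \operatorname{clip}(v)=\max\{-1,\min\{1,v\}\}.$$

**Lemma 4.** *If $|x_r|\le7$ for all $r\le t$, then*
$$\big|x_{t+1}-(4\hat C_t-C_t)\big|\le5/s,\tag{2}$$
$$\big|w_{t+1}-\operatorname{clip}(v_t)\big|\le5/s.\tag{3}$$

*Proof.* For a bounded random variable $Y$, let
$$C(Y)=\frac1{2s}\big(\ln\mathbb Ee^{sY}-\ln\mathbb Ee^{-sY}\big).$$
This functional is odd and is additive over independent sums. It changes by at most $d$ if $Y$ changes pointwise by at most $d$.

Let $\Psi(S)=\int_0^ST$. For $|S|\le24$ we have $|\lambda\sinh(sS)|\le e^{-s}$, and hence
$$|T(S)|\le e^{-s},\qquad|\Psi(S)|\le24e^{-s},\qquad\Big|\tfrac2\lambda T(S)-\sinh(sS)\Big|\le e^{-2s}\cosh(sS).$$

*Firm 1.* Let $Y$ be its rivals' total output minus $a+4$, under its belief. By Lemma 3, $|Y|\le11+1/s$, and $C(Y)$ is within $4/s$ of $C_t-4\hat C_t$. For $|x|\le12$, put $S=x+Y$, so that $|S|\le24$. Then
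$$M_1(a+x)=-(a+x)\,\mathbb E\,T(S)-\Big(\mathbb E[S+\Psi(S)]+x+c_1-3a\Big),$$
and the last bracket is at most $40$ in absolute value.

Let $G=(\mathbb Ee^{sY}\,\mathbb Ee^{-sY})^{1/2}\ge1$. Then $\mathbb E\sinh(sS)=G\sinh(s(x+C(Y)))$, and the same identity holds for $\cosh$. At $x=-C(Y)\pm1/s$ we get
$$\pm\mathbb E\,T(S)\ge\tfrac\lambda2G\,(\sinh1-e^{-2s}\cosh1)\ge\tfrac\lambda2 .$$
Since $(a+x)\lambda/2\ge e^s/4>40$, the marginal profit changes sign between these two points. This proves (2).

*Firm 3.* Let $Y$ be its rivals' total output minus $2a+3$. By Lemma 3, $\mathbb EY/2$ is within $2/s$ of $v_t$. For $|w|\le1$, put $S=Y-w$, so that $|S|\le24$. Then
$$M_3(1-w)=2w-\mathbb EY-\Big(\mathbb E\Psi(S)+(1-w)\mathbb E\,T(S)+c_3-4a+1\Big).$$
The last bracket is at most $1/s$ in absolute value. So $w_{t+1}$ is within $1/(2s)$ of $\operatorname{clip}(\mathbb EY/2)$, which proves (3). ∎

The recurrences (2) and (3) are invariant under $(x,w)\mapsto(-x,-w)$. This map exchanges $U$ with $-L$, and $\hat U$ with $-\hat L$. We call the image of a statement under this map its *mirror image*.

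**Analysis Part 2 (Warm-Up Phase).** We measure time by $\theta_t=(\ln t)/s$. One round advances $\theta$ by $o(1)$. The following two facts describe how records fade. Both hold equally for $w$, and both hold in mirror image.

- **(F1)** $U_t+\theta_t$ is nondecreasing in $t$.
- **(F2)** If $t_1\le t$ and $\theta_t-\theta_{t_1}\le9$, then
$$U_t+\theta_t\le\max\Big\{U_{t_1}+\theta_{t_1},\ \max_{t_1<r\le t}(x_r+\theta_r)\Big\}+o(1).$$

Fact (F1) holds because $U_t+\theta_t=\frac1s\ln\sum_{r\le t}e^{sx_r}$. For (F2), let $K$ be the maximum on the right. Then
$$\sum_{r\le t}e^{sx_r}\le e^{sK}\Big(1+\sum_{t_1<r\le t}\frac1r\Big)\le e^{sK}(1+9s).$$

The warm-up phase ends in round $t_0=\lceil e^{\sqrt s}\,\rceil$. Note that $\theta_{t_0}=o(1)$.

**Lemma 5.** *We have $|x_t|\le7$ for all $t$. At the end of the warm-up phase,*
$$U_{t_0}=7+o(1),\qquad L_{t_0}=-3+o(1),\qquad\hat U_{t_0}=1+o(1).$$
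*For all $t\ge t_0$,*
$$L_t-o(1)\le x_{t+1}\le U_t+o(1),\tag{4}$$
$$\frac{8\hat C_t-U_t}3-o(1)\le x_{t+1}\le\frac{8\hat C_t-L_t}3+o(1).\tag{5}$$

The next lemma says that the small firms track the large ones quickly on this time scale.

**Lemma 6.** *Let $t\ge t_0$. If $x_r\le X$ for all $r\le t$ with $\theta_r\ge\theta_t-s^{-1/2}$, then $w_{t+1}\le\operatorname{clip}(2X/5)+o(1)$. The mirror image also holds.*

**Analysis Part 3 (Half-Cycles).** Fix $\epsilon=1/100$, $\eta=\epsilon/10$ and $\gamma=\epsilon/20$.

**Definition 3.1 (Peak and Trough).** A round $t\ge t_0$ is a *peak* if

1. $\hat U_t\ge1-\epsilon$;
2. $U_t\ge\frac52-\epsilon$;
3. $L_t\ge\frac12-\epsilon$ or $U_t+L_t\ge\frac72$.

It is a *trough* if the mirror images of these conditions hold.

**Lemma 7.** *After every peak there is a trough at which $\hat U\le-1+\eta$. After every trough there is a peak at which $\hat L\ge1-\eta$.*

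*Proof.* By symmetry, it suffices to prove the first statement. Let $t_1$ be a peak, and write $\tau_t=\theta_t-\theta_{t_1}$. Define the barrier
$$\beta(\tau)=\max\{1+3\epsilon-\tau,\ -1+\eta\}.$$
Both $-\beta(\tau)$ and $\beta(\tau)+\tau$ are nondecreasing. Let $t_2$ be the first round after $t_1$ in which $U_t<-\frac12+\epsilon$ or $\tau_t\ge8$. We prove by induction that
$$\hat U_t\le\beta(\tau_t)\qquad\text{for }t_1\le t\le t_2,\tag{6}$$
$$\tfrac25x_{t+1}\le\beta(\tau_t)-\gamma\qquad\text{for }t_1\le t<t_2\text{ with }\tau_t\ge2\epsilon.\tag{7}$$
Inequality (6) holds at $t_1$ because $\hat U\le1$.

*Step 1: (6) at $t$ implies (7) at $t$.* Write $\tau=\tau_t\ge2\epsilon$ and $\beta=\beta(\tau)$. Let $m=\min_{t_1\le r\le t}\hat C_r$. For $t_1<r\le t$, fact (F1) gives $U_{r-1}\le U_t+\theta_t-\theta_{r-1}$. The lower bound in (5) then gives
$$x_r+\theta_t-\theta_r\ge\frac{8m-U_t}3-o(1).$$
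By the mirror image of (F2),
$$L_t\ge\min\Big\{L_{t_1}+\tau,\ \frac{8m-U_t}3\Big\}-o(1).$$
We distinguish two cases according to which term is smaller.

**Case 1:** $L_t\ge L_{t_1}+\tau-o(1)$. We use $\hat C_t\le\hat U_t\le\min\{1,\beta\}$ and the third condition of a peak.

- If $L_{t_1}\ge\frac12-\epsilon$, the upper bound in (5) gives
$$\tfrac25x_{t+1}\le\frac{16\hat U_t-1+2\epsilon-2\tau}{15}+o(1)\le\beta-\frac{2\epsilon}{15}+o(1).$$
- If $U_{t_1}+L_{t_1}\ge\frac72$, then $U_t\ge U_{t_1}-\tau$ implies $C_t\ge\frac74-o(1)$. So (2) gives
$$\tfrac25x_{t+1}\le\tfrac85\hat U_t-\tfrac7{10}+o(1)\le\beta-\tfrac1{10}+o(1).$$

**Case 2:** $L_t\ge(8m-U_t)/3-o(1)$. Substituting this into (2) gives
$$x_{t+1}\le\frac{8\hat C_t-U_t+4(\hat C_t-m)}3+o(1).$$
Since $\hat C_t\le\beta$, it follows that
$$\tfrac25x_{t+1}\le\beta+\frac{\beta-2U_t+8(\hat C_t-m)}{15}+o(1).\tag{8}$$

- Suppose that $\beta=1+3\epsilon-\tau$, so that $\tau\le2+3\epsilon$. For $t_1\le r\le t$, fact (F1) and its mirror image give $\hat U_r\ge1-\epsilon-\tau_r$ and $\hat L_t-\hat L_r\le\tau-\tau_r$. Hence
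$$2(\hat C_t-\hat C_r)\le\beta-(1-\epsilon)+\tau=4\epsilon,$$
and so $\hat C_t-m\le2\epsilon$. Also $U_t\ge\frac52-\epsilon-\tau$. The numerator in (8) is therefore at most $\tau-4+21\epsilon\le-2+24\epsilon$.
- Suppose that $\beta=-1+\eta$. Then $\hat C_t-m\le\eta$, because $m\ge-1$. Also $U_t\ge-\frac12+\epsilon$, because $t<t_2$. The numerator in (8) is therefore at most $9\eta-2\epsilon<-\epsilon$.

In every case $\frac25x_{t+1}\le\beta-\epsilon/15+o(1)$, which gives (7).

*Step 2: (7) up to $t$ implies (6) at $t+1$.* We claim that
$$w_r\le\beta(\tau_r)-\gamma+o(1)\qquad\text{for }t_1<r\le t+1 .$$
If $\tau_r\le\frac52\epsilon$, this follows from $w_r\le1$. Otherwise, (7) gives $\frac25x_{r'}\le\beta(\tau_r)-\gamma+o(1)$ for all $r'\le r-1$ with $\theta_{r'}\ge\theta_{r-1}-s^{-1/2}$. The claim then follows from Lemma 6, since $\beta-\gamma>-1$.

Now apply (F2) to $w$. We have $\hat U_{t_1}\le\beta(0)-\gamma$, and $\beta(\tau)+\tau$ is nondecreasing. Hence
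$$\hat U_{t+1}\le\beta(\tau_{t+1})-\gamma+o(1)\le\beta(\tau_{t+1}).$$
This completes the induction.

*Step 3: $t_2$ is a trough.* We first show that $U_{t_2}<-\frac12+\epsilon$. By the definition of $t_2$, we may assume that $\tau_{t_2}\ge8$. For $t_1<r\le t_2$ we have $x_r+\tau_r\le7+2\epsilon+o(1)$. This follows from $x_r\le7$ when $\tau_{r-1}<2\epsilon$, and from (7) otherwise. By (F2), $U_{t_2}\le-1+2\epsilon+o(1)<-\frac12+\epsilon$.

On the other hand, (F1) gives $U_{t_2}\ge\frac52-\epsilon-\tau_{t_2}$. So $\tau_{t_2}>3-2\epsilon$, and the barrier equals $-1+\eta$ in rounds $t_2-1$ and $t_2$. By (6),
$$\hat L_{t_2}\le\hat U_{t_2}\le-1+\eta .$$
By the mirror image of (F1), followed by (4) and (7),
$$L_{t_2}\le L_{t_2-1}+o(1)\le x_{t_2}+o(1)\le\tfrac52(-1+\eta)+o(1)\le-\tfrac52+\epsilon .$$
All three conditions of a trough hold. ∎

We can now finish the proof of the theorem. By Lemma 5, round $t_0$ is a peak. By Lemma 7, there are infinitely many rounds with $\hat U_t\le-1+\eta$ and infinitely many with $\hat L_t\ge1-\eta$. The average output of firm 3 is at least $2-\eta$ in the former and at most $\eta$ in the latter. By Lemma 3, the other small firms are within $1/s$ of firm 3. Since the equilibrium is unique, convergence of fictitious play would force these averages to converge. ∎

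## 4 Exponential Demand

Near the equilibrium, the demand in Theorem 2 is close to a linear function minus two exponentials. A single exponential cannot produce a cycle.

**Theorem 8.** *Let $P(Q)=p-\lambda e^{\kappa Q}$ with $\lambda,\kappa>0$. For any number of firms and any first-round profile, fictitious play converges.*

*Proof.* Here $M_i(z)=p-c_i'(z)-\lambda(1+\kappa z)e^{\kappa z}\,\mathbb Ee^{\kappa Y}$. Define
$$\Phi(q)=\sum_i\int_{\min I_i}^{q_i}\frac{\kappa\,(p-c_i'(z))}{1+\kappa z}\,dz-\lambda e^{\kappa Q},$$
and extend $\Phi$ to mixed profiles by taking expectations. For every belief $\sigma_{-i}$,
$$\frac{\partial}{\partial z}\Phi(z,\sigma_{-i})=\frac{\kappa}{1+\kappa z}\,M_i(z).$$
So the best response $b_i$ of firm $i$ is the unique maximizer of $\Phi(\cdot,\sigma_{-i})$.

Let $D(\sigma)=\sum_i\big(\Phi(b_i,\sigma_{-i})-\Phi(\sigma)\big)$. This function is continuous and nonnegative, and it vanishes only at equilibria. Since $\Phi$ is multilinear in the mixed strategies, (1) gives
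$$\Phi(\sigma^{t+1})=\Phi(\sigma^t)+\frac{D(\sigma^t)}{t+1}+O(t^{-2}).$$
Lemma 1 applies with $\Lambda=-\Phi$. ∎

## 5 Unit-Elastic Demand

With $P(Q)=1/Q$, the revenue of firm $i$ is its share $r_i(q)=q_i/Q$, as in a Tullock contest.

**Theorem 9.** *Let $n=3$, $P(Q)=1/Q$, and $I_i\subset(0,\infty)$ for all $i$. For any first-round profile, fictitious play converges.*

*Proof.* Given a mixed profile $\sigma$, let $X_i\sim\sigma_i$ be independent, and let $b_i$ be the best response to $\sigma_{-i}$. Since the revenues sum to $1$, the total regret is
$$\Lambda(\sigma)=\sum_i\max_z\pi_i(z,\sigma_{-i})+\sum_i\mathbb E\,c_i(X_i)-1 .$$
Put $\sigma=\sigma^t$ and $\alpha=1/(t+1)$. Let $\Delta_j$ denote the change in a function of $X$ when $X_j$ is replaced by $b_j$. By (1),
$$\pi_i(z,\sigma_{-i}^{t+1})=\pi_i(z,\sigma_{-i})+\alpha h_i(z)+O(\alpha^2),\qquad h_i(z)=\sum_{j\ne i}\mathbb E\,\Delta_jr_i(z,X_{-i}).$$
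As outputs are bounded away from zero, $h_i$ is Lipschitz and $\pi_i(\cdot,\sigma_{-i})$ is strongly concave, both uniformly in $\sigma$. Therefore the maximum over $z$ increases by at most $\alpha h_i(b_i)+O(\alpha^2)$.

The expected cost of firm $i$ changes by $\alpha\,\mathbb E[c_i(b_i)-c_i(X_i)]$. Write $d_i=b_i-X_i$. By convexity of $c_i$, optimality of $b_i$, and independence, this change is at most $\alpha\,\mathbb E[d_i\,\partial_ir_i(b_i,X_{-i})]$. Hence
$$\Lambda(\sigma^{t+1})\le\Lambda(\sigma^t)-\alpha\,\mathbb E\,\Gamma+O(\alpha^2),$$
where
$$\Gamma=-\sum_{i\ne j}\big(\Delta_i\Delta_jr_i+\Delta_jr_i\big)-\sum_id_i\,\partial_ir_i(b_i,X_{-i}).$$
Below, $k$ denotes the firm other than $i$ and $j$. Using $r_1+r_2+r_3=1$, we get
$$\Gamma=\sum_{i<j}\Delta_i\Delta_jr_k+\sum_i\big(\Delta_ir_i-d_i\,\partial_ir_i(b_i,X_{-i})\big).$$

Let $S=X_1+X_2+X_3$ and $e_i=d_i/(S+d_i)<1$. We have
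$$1-e_ie_j=\frac{S(S+d_i+d_j)}{(S+d_i)(S+d_j)}>0 .$$
Direct calculation gives
$$\Delta_ir_i-d_i\,\partial_ir_i(b_i,X_{-i})=\Big(1-\frac{X_i}S\Big)e_i^2,\qquad\Delta_i\Delta_jr_k=\frac{X_k}S\cdot\frac{e_ie_j(2-e_i-e_j)}{1-e_ie_j}.$$
Therefore
$$\Gamma=\sum_{i<j}\frac{X_k}S\,R(e_i,e_j),\qquad R(e,f)=e^2+f^2+\frac{ef(2-e-f)}{1-ef}.$$
If $ef\ge0$, then $R(e,f)\ge e^2+f^2$. If $ef=-\mu<0$, put $y=e+f$. Then
$$(1+\mu)R(e,f)=y^2+\mu y+2\mu^2+\mu y^2>0 .$$
So $\Gamma\ge0$, with equality only if $X=b$. The function $D(\sigma)=\mathbb E\,\Gamma$ is thus continuous and nonnegative, and it vanishes only at equilibria. Lemma 1 applies. ∎

## 6 Conclusion and Open Problems

We showed that concave demand and convex costs do not guarantee convergence of fictitious play in Cournot oligopolies, although they guarantee convergence when firms respond to averages. We also proved convergence for exponential demand, and for three firms under unit-elastic demand. The following questions remain open.

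1. Under the standard assumptions, fictitious play converges with two firms and can cycle with six. What happens with three, four or five?
2. The firms in Theorem 2 differ enormously in size. Can fictitious play cycle when all firms have the same cost function?
3. Does Theorem 9 extend to any number of firms, and to action sets that contain zero?

## A Omitted Proofs

*Proof of Lemma 1.* Summing the hypothesis over $t$ gives $\sum_tD(\sigma^t)/(t+1)<\infty$. Suppose that a subsequence $\sigma^{t_k}$ converges to $\sigma$ with $D(\sigma)>0$. For $t_k\le t\le(1+\zeta)t_k$, each component of $\sigma^t$ is within total variation distance $\zeta$ of the same component of $\sigma^{t_k}$. By continuity, for a small fixed $\zeta>0$ and all large $k$, we have $D(\sigma^t)\ge D(\sigma)/2$ on this whole range. Each such range contributes at least a fixed positive amount to the sum, which is a contradiction. ∎

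*Proof of Lemma 3.* Let $d=1/s$. The claim holds in round 1. Assume that it holds up to round $t$, and let $b=q_i(t+1)$. By symmetry, it suffices to show that $q_j(t+1)\le b+d$. We may assume that $b+d$ is below the common capacity of the two firms. Then $M_i(b)\le0$.

Let $X_i$ and $X_j$ be the outputs of the two firms in the same uniformly random past round, so that $d+X_i\ge X_j$. Let $Z$ be the total output of the other four firms under the product belief, independent of $(X_i,X_j)$. Since $P$ and $P'$ are decreasing and $P'<-\frac12$,
$$\begin{aligned}M_j(b+d)&=\mathbb E\big[P(b+d+X_i+Z)+(b+d)P'(b+d+X_i+Z)\big]-c_j\\&\le\mathbb E\big[P(b+X_j+Z)+(b+d)P'(b+X_j+Z)\big]-c_j\\&\le M_i(b)-d/2+c_i-c_j<0 .\end{aligned}$$
The last step uses $|c_i-c_j|<d/2$. Hence $q_j(t+1)\le b+d$. ∎

*Proof of Lemma 5.* Write $\xi_t=4\hat C_t-C_t$.

*The warm-up phase.* We have $x_1=7+o(1)$ with $x_1<7$, and $w_1=1+o(1)$. By (2), $x_2=-3+o(1)$. Suppose that $2\le t\le t_0$ and that $x_r\in[x_2,x_1]$ for all $r\le t$. Keeping a single term of each defining sum gives
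$$U_t\ge x_1-\theta_t,\qquad L_t\le x_2+\theta_t,\qquad\hat U_t\ge w_1-\theta_t .$$
So $U_t=7+o(1)$, $L_t=-3+o(1)$ and $\hat U_t=1+o(1)$. It follows that $-o(1)\le\hat C_t\le1$ and $|\xi_t|\le2+o(1)$. By (2), $x_{t+1}\in[x_2,x_1]$. Induction proves the claims about round $t_0$.

*Later rounds.* We prove by induction on $t\ge t_0$ that $|x_r|\le7$ for all $r\le t$, and that
$$s(\xi_t-U_t)\le2\ln s,\qquad s(L_t-\xi_t)\le2\ln s.\tag{9}$$
This holds at $t_0$. Assume that it holds at $t$. Then (2) and (9) give (4), and substituting (4) into (2) gives (5). By (5), $|x_{t+1}|\le5+o(1)<7$.

It remains to prove (9) at $t+1$. We use the identity
$$U_{t+1}-U_t=\frac1s\ln\Big(1+\frac{\rho-1}{t+1}\Big),\qquad\rho=e^{s(x_{t+1}-U_t)},\tag{10}$$
and its analogues for $-L$, $\hat U$ and $-\hat L$.

First consider $w$. We have $|v_{r+1}-v_r|=O(1/r)$. By (3), each of the last $\lfloor t/s\rfloor$ values $w_r$ with $r\le t$ is therefore within $O(1/s)$ of $w_{t+1}$. Hence $e^{s(w_{t+1}-\hat U_t)}$ and $e^{s(\hat L_t-w_{t+1})}$ are both $O(s)$. By (10),
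$$|\hat C_{t+1}-\hat C_t|=O(1/t).$$

Next consider $x$. By (2) and (9), $\rho$ and its mirror image are $O(s^2)$. So $U$, $L$ and $\xi$ each change by $O(s/t)$, and the left-hand sides of (9) change by $O(s^2/t)=o(1)$.

If $s(\xi_t-U_t)\le2\ln s-1$, then the first inequality of (9) holds at $t+1$. Otherwise $\rho\ge e^{-6}s^2$, and (10) gives $U_{t+1}-U_t=\Omega(s/t)$. In this case also $L_{t+1}\ge L_t$, because $x_{t+1}\ge U_t\ge L_t$. Hence $\xi-U=4\hat C-\frac32U-\frac12L$ changes by at most $O(1/t)-\Omega(s/t)<0$, and the first inequality of (9) again holds at $t+1$. The second inequality is its mirror image. ∎

*Proof of Lemma 6.* We have $X\ge x_t\ge-7$. Let $v^*$ be the unique solution of
$$v^*+\tfrac32\operatorname{clip}(v^*)=X+8/s .$$
Then $v^*\ge-7$ and $\operatorname{clip}(v^*)=\operatorname{clip}(2X/5)+o(1)$. Put $y_r=r(v_r-v^*)$, so that
$$y_{r+1}=y_r+x_{r+1}-\tfrac32w_{r+1}-v^* .$$
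Let $r_0=\lceil te^{-\sqrt s}\,\rceil$, and consider $r_0\le r<t$. For these rounds, $x_{r+1}\le X$.

If $y_r\ge0$, then (3) gives $w_{r+1}\ge\operatorname{clip}(v^*)-5/s$, and so $y_{r+1}\le y_r$. If $y_r<0$, then $y_{r+1}\le O(1)$. Since $y_{r_0}\le O(r_0)$, we get $y_t\le O(r_0)$. As $t\ge e^{\sqrt s}$, this means that
$$v_t\le v^*+O(r_0/t)=v^*+o(1).$$
The claim now follows from (3), and its mirror image follows by symmetry. ∎
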